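\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\mathrm{P}(\mathbb{N})}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\sgo}{\mathsf{S}_1(\Gamma,\mathrm{O})}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Cp}{\mathrm{C}_\mathrm{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\sub}{\subseteq}
\newcommand{\sset}[2]{\{\,#1:#2\,\}}
\newcommand{\seq}[2]{\langle\,#1:#2\,\rangle}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
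\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Small unions and products of $\sgg$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the additivity problem for the covering property $\sgg$: a union of fewer than $\fb$ real sets with this property need not have it. Indeed, after adding $\aleph_1$ random reals to any model, the real line is a union of $\aleph_1$ such sets. By a second construction, the additivity number of $\sgg$ and the bounding number $\fb$ can take any uncountable regular values $\kappa\le\lambda$.
\end{abstract}

\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E35, 54C35.}
\keywords{Point-cofinite cover, additivity number, random reals, towers, wQN sets, Rothberger property.}

\maketitle

\section{Introduction}

A sequence of open sets is \emph{point-cofinite} on a topological space $X$ if each point of $X$ lies in almost all (that is, all but finitely many) of its terms. An \emph{array} on $X$ is a family $\seq{U^n_m}{n,m\in\N}$ of open sets whose rows $\seq{U^n_m}{m\in\N}$ are point-cofinite on $X$. The space $X$ satisfies $\sgg$ if every array on $X$ is \emph{diagonalized} by some function $f$, which means that the sequence $\seq{U^n_{f(n)}}{n\in\N}$ is point-cofinite on $X$. When the selected sets are only required to cover $X$, we obtain the property $\sgo$. For \emph{sets of reals}, the spaces that embed into the real line, the following implications hold~\cite{coc2}.
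\[
\text{Cardinality less than }\fb\longrightarrow\sgg\longrightarrow\sgo\longrightarrow\text{No Cantor subset}
\]
Our notation for cardinal characteristics is that of Blass~\cite{blass}.

For a property $\mathbf P$, let $\add(\mathbf P)$ be the least number of subsets of the real line with the property $\mathbf P$ whose union does not have it. The property $\sgg$ lies between its version for Borel covers and the Hurewicz property, and both of these have additivity $\fb$~\cite{TsAdd}. For $\sgg$ itself, Scheepers~\cite{Sch} established the bounds
\[
\fh\le\add(\sgg)\le\fb .
\]
Bukovsk\'y, Rec{\l}aw and Repick\'y~\cite{BRR} had obtained the same bounds for the closely related wQN sets. Miller and Tsaban~\cite{MT} proved that, in the Laver model, the $\sgg$ sets of reals are exactly those of cardinality less than $\fb$. Thus, the first inequality may be strict. The remaining problem, recorded in Tsaban's survey~\cite{TsAdd}, is whether the second one may be strict. We know of no earlier model where it is.

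We show that it may. After adding $\aleph_1$ random reals, which does not change $\fb$, the whole real line is a union of $\aleph_1$ sets satisfying $\sgg$ (Theorem~\ref{thm:random}). In the same model, the product of an $\sgg$ set with a set of cardinality $\aleph_1$ can be mapped continuously onto the Cantor space (Theorem~\ref{thm:product}).

The plan comes from the work of Szewczak, Tsaban and Zdomskyy~\cite{STZ} on Menger's property. Building on an argument of Scheepers and Tall~\cite{SchTal}, they divide the reals of the Blass--Shelah model into a short chain of Menger layers, the reals of the intermediate models. They then mask each layer by a real that is generic over it. The masked layers form a single Menger set, and the small set of masks recovers everything. We carry this out with random reals. The additional ingredient is a convexity argument, by which a suitable random selection diagonalizes a given array on a whole layer.

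Another construction in that work builds sets along incoherent filters, so that each set has a covering property and their union does not. Using towers in this manner, we show that the pair $(\add(\sgg),\fb)$ is subject only to the obvious restrictions (Theorem~\ref{thm:values}). We also improve the lower bound of Scheepers (Theorem~\ref{thm:bounds}).

The last two sections contain consequences for function spaces, and a complementary result on the additivity of Rothberger's property.

\section{The main results}

\subsection{Covering the real line by few $\sgg$ sets}\label{sec:random}

Let $\N:=\{1,2,\dotsc\}$. We view the power set $\PN$ as the Cantor space, a compact group under the symmetric difference $\oplus$. Let $\nu$ be its Haar probability measure, and $\Fin$ be the subgroup of finite sets. Arrays on subspaces of $\PN$ are taken to consist of open subsets of $\PN$.

The properties $\sgg$ and $\sgo$ are preserved by continuous images and by countable unions~\cite{coc2,Sch}. The Cantor space has neither of them~\cite{coc2}: Write it as $\PN^\N$, fix pairwise disjoint nonempty clopen sets $C_1,C_2,\dotsc\sub\PN$, and consider the clopen array
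\begin{equation}\label{eq:cantor}
U^n_m:=\sset{x\in\PN^\N}{x(n)\notin C_m}.
\end{equation}
For each function $f$, the points of the set $\prod_nC_{f(n)}$ belong to none of the sets $U^n_{f(n)}$.

Let $V$ be any model of ZFC. To \emph{add $\aleph_1$ random reals} is to force with the measure algebra of the product measure $\mu$ on $\PN^{\omega_1}$. Let $\seq{r_\xi}{\xi<\omega_1}$ be the generic sequence. For ordinal numbers $\xi\le\omega_1$, put
\[
V_\xi:=V[\seq{r_\zeta}{\zeta<\xi}]\quad\text{and}\quad M_\xi:=V_\xi\cap\PN .
\]
The following facts are standard~\cite{BJ}. The models $V$ and $V_{\omega_1}$ have the same cardinal numbers and the same value of $\fb$. Each real of $V_{\omega_1}$ belongs to a model $V_\xi$ with $\xi<\omega_1$. For each such $\xi$, the real $r_\xi$ is random over $V_\xi$, and the model $V_{\omega_1}$ is obtained from $V_\xi$ by adding $\aleph_1$ random reals.

\begin{thm}\label{thm:random}
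The following assertions hold in the model $V_{\omega_1}$.
\begin{enumerate}
\item For each ordinal number $\xi<\omega_1$, all finite powers of the set $M_\xi$ satisfy $\sgg$.
\item The real line is an increasing union of $\aleph_1$ subfields satisfying $\sgg$.
\item $\add(\sgg)=\add(\sgo)=\aleph_1$.
\end{enumerate}
In particular, if $\aleph_1<\fb$ in $V$, then $\add(\sgg)<\fb$ in $V_{\omega_1}$.
\end{thm}

The proof rests on a semicontinuous form of the classical convexity lemmata of Mazur and Pt\'ak~\cite{Ptak}.

\begin{lem}\label{lem:convex}
Let $K$ be a nonempty compact metrizable space, and $p_1,p_2,\dotsc\colon K\to[0,1]$ be upper semicontinuous functions that converge pointwise to $0$. For each real number $\epsilon>0$, some finite convex combination of these functions is bounded by $\epsilon$ on $K$.
\end{lem}

\begin{proof}
Suppose not. Fix a natural number $k$, and let $C\sub\R^k$ be the convex hull of the set $\sset{(p_1(x),\dotsc,p_k(x))}{x\in K}$.

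The set $C$ meets the open convex set $O:=(\epsilon,\infty)^k$: Otherwise, there is a nonzero vector $t$ with $t\cdot c\le t\cdot o$ for all $c\in C$ and $o\in O$. This functional is bounded below on $O$, so the coordinates of $t$ are nonnegative, and we may assume that their sum is $1$. Then $\sum_{m\le k}t_mp_m\le\epsilon$ on $K$, contrary to our assumption.

Thus, there is a finitely supported probability measure $\sigma_k$ on $K$ with $\int p_m\,d\sigma_k>\epsilon$ for all $m\le k$. A subsequence of these measures converges weakly to a Borel probability measure $\sigma$. Since the functions $p_m$ are bounded and upper semicontinuous, the Portmanteau Theorem gives $\int p_m\,d\sigma\ge\epsilon$ for all $m$. This contradicts the Dominated Convergence Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(1) Taking $V_\xi$ as the ground model, we may assume that $\xi=0$. The finite powers of the set $M_0$ are homeomorphic to $M_0$, so it is enough to consider this set. Fix an array on $M_0$ in the model $V_{\omega_1}$, and a name $\seq{\dot U^n_m}{n,m\in\N}$ for it. By the maximal principle, we may assume that every condition forces this to be an array on $M_0$.

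Work in the model $V$. There are only countably many Boolean values $\bv{B\sub\dot U^n_m}$, where $B$ is a basic clopen set and $n,m\in\N$. Pick an ordinal number $\eta<\omega_1$ such that all of them depend only on coordinates below $\eta$. For a point $x\in\PN$, let $B_j(x):=\sset{y}{y\cap[1,j]=x\cap[1,j]}$. We have
\begin{equation}\label{eq:sup}
\bv{x\in\dot U^n_m}=\bigvee_{j\in\N}\bv{B_j(x)\sub\dot U^n_m},
\end{equation}
and thus this value, too, depends only on coordinates below $\eta$. Define
\[
p^n_m(x):=\mu\bigl(\bv{x\notin\dot U^n_m}\bigr).
\]
The join in~\eqref{eq:sup} is increasing. It follows that the function $p^n_m$ is an infimum of locally constant functions, and thus it is upper semicontinuous. For each point $x$ and each natural number $n$, we have $\bigwedge_k\bigvee_{m\ge k}\bv{x\notin\dot U^n_m}=0$, and thus $\lim_mp^n_m(x)=0$.

Fix a natural number $n$. By Lemma~\ref{lem:convex}, applied in $V$ to the compact space $\PN$, there are nonnegative reals $t^n_m$, almost all equal to zero, such that $\sum_mt^n_m=1$ and
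\[
\sum_m t^n_m\,p^n_m(x)\le 2^{-n}\quad\text{for all }x\in\PN .
\]
Partition the unit of the measure algebra into elements $a^n_m$ that depend only on the coordinate $\eta$ and satisfy $\mu(a^n_m)=t^n_m$. Let $\dot f$ be a name for a function with $\bv{\dot f(n)=m}=a^n_m$ for all $n,m$.

Fix a point $x\in\PN$. The elements $a^n_m$ and $\bv{x\notin\dot U^n_m}$ are independent, and thus
\[
\mu\bigl(\bv{x\notin\dot U^n_{\dot f(n)}}\bigr)=\sum_m t^n_m\,p^n_m(x)\le2^{-n}.
\]
By the Borel--Cantelli Lemma, every condition forces that $x\in\dot U^n_{\dot f(n)}$ for almost all $n$. This holds for each ground model point $x$, with the same name $\dot f$. Thus, in the model $V_{\omega_1}$, the function $f$ diagonalizes the array on $M_0$.

(2) The set $[0,1]\cap V_\xi$ is the image of the set $M_\xi$ under the continuous map $x\mapsto\sum_{n\in x}2^{-n}$. The field $\R\cap V_\xi$ is a countable union of translates of this image, and thus it satisfies $\sgg$. These fields, for $\xi<\omega_1$, cover the real line.

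(3) Both properties are countably additive, and $\PN=\bigcup_{\xi<\omega_1}M_\xi$. Apply (1).
\end{proof}

\subsection{Products with small sets}

We keep the notation of Subsection~\ref{sec:random}. The next theorem adapts the masking construction of Szewczak, Tsaban and Zdomskyy~\cite[Subsections~2.3 and~2.4]{STZ}.

\begin{thm}\label{thm:product}
In the model $V_{\omega_1}$, there are an $\sgg$ set $Y\sub\PN$ and a set $S\sub\PN$ of cardinality $\aleph_1$ such that $Y\oplus S=\PN$. In particular, the product space $Y\times S$ does not satisfy $\sgo$.
\end{thm}

\begin{proof}
Let
\[
Y:=\bigcup_{\xi<\omega_1}(r_\xi\oplus M_\xi)\quad\text{and}\quad S:=\sset{r_\xi}{\xi<\omega_1}.
\]
Each point $x\in M_\xi$ is equal to $(r_\xi\oplus x)\oplus r_\xi$, and thus $Y\oplus S=\PN$.

Let $\seq{U^n_m}{n,m\in\N}$ be an array on $Y$. It is coded in a model $V_\eta$ with $\eta<\omega_1$. Fix a natural number $n$, and let $B$ be the Borel set of points that are outside $U^n_m$ for infinitely many $m$. The set $B$ is null: Otherwise, by the zero--one law, the set $B\oplus\Fin$ has measure one. Being coded in $V_\eta$, it contains the real $r_\eta$. Then the set $B$ meets the subset $r_\eta\oplus\Fin$ of $Y$, which is impossible.

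Thus, $\lim_m\nu(U^n_m)=1$ for each $n$. Passing to subsequences of the rows, chosen in $V_\eta$, we may assume that $\nu(U^n_m)>1-2^{-n-m}$. By the Borel--Cantelli Lemma, each real that is random over $V_\eta$ lies in $U^n_m$ for almost all pairs $(n,m)$. For $\xi\ge\eta$, all elements of the set $r_\xi\oplus M_\xi$ are random over $V_\xi$. Consequently, \emph{every} function diagonalizes the array on the set $\bigcup_{\xi\ge\eta}(r_\xi\oplus M_\xi)$.

By Theorem~\ref{thm:random}(1), the set $\bigcup_{\xi<\eta}(r_\xi\oplus M_\xi)$ is a countable union of $\sgg$ sets. A function that diagonalizes the array on this set diagonalizes it on $Y$.
\end{proof}

\subsection{Combinatorial bounds for the additivity number}

An \emph{ideal} is a subset of $\PN$ that contains $\Fin$ and is closed under subsets and finite unions. An ideal is \emph{groupwise dense} if, for each partition of $\N$ into finite intervals, it contains a union of infinitely many of these intervals. Let $\fg_f$ be the least number of groupwise dense ideals whose intersection is $\Fin$. We have $\fh\le\fg\le\fg_f$ and $\fh\le\fb$.

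A \emph{tower} is a transfinite sequence of infinite sets $x_\alpha\sub\N$ such that the set $x_\beta\setminus x_\alpha$ is finite whenever $\alpha<\beta$. It is \emph{unbounded} if no function eventually dominates the increasing enumerations of all its members.

\begin{thm}\label{thm:bounds}
\mbox{}
\begin{enumerate}
\item $\min\{\fb,\fg_f\}\le\add(\sgg)$.
\item Assume that $\fb=\fc$, and that there are $\kappa$ unbounded towers of length $\fb$ such that each infinite subset of $\N$ has infinite intersection with all members of one of these towers. Then $\add(\sgg)\le\kappa$.
\end{enumerate}
\end{thm}

Groupwise density was first applied to additivity numbers, for Menger's property, by Zdomskyy~\cite{Zdo}.

An array is \emph{decreasing} if $U^{n+1}_m\sub U^n_m$ for all $n,m$. Since we may replace each set $U^n_m$ by $U^1_m\cap\dots\cap U^n_m$, it is enough to diagonalize decreasing arrays. The following lemma is due to Miller and Tsaban~\cite{MT} when $y_\alpha=x_\alpha$; see also Szewczak and W{\l}udecka~\cite{SW}.

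\begin{lem}\label{lem:tower}
Let $\seq{x_\alpha}{\alpha<\fb}$ be an unbounded tower, and $y_\alpha\sub x_\alpha$ for all $\alpha<\fb$. The set $\sset{y_\alpha}{\alpha<\fb}\cup\Fin$ satisfies $\sgg$.
\end{lem}

\begin{proof}
Fix a decreasing array on this set. For each natural number $k$, pick a number $m(k)\ge k$ such that the set $U^k_{m(k)}$ contains all subsets of $[1,k]$. As this set is open, there is a number $h(k)>k$ such that it contains every set disjoint from the interval $(k,h(k)]$.

For some ordinal number $\alpha<\fb$, the set $K:=\sset{k}{x_\alpha\cap(k,h(k)]=\emptyset}$ is infinite: Otherwise, let $l_1:=1$ and $l_{j+1}:=h(l_j)$. Each member of the tower meets almost all intervals $(l_j,l_{j+1}]$, and thus the function $n\mapsto l_{2n}$ bounds the tower.

Since $|\alpha|<\fb$, there is a function $g$ such that, for each $\beta<\alpha$ and almost all $n$, we have $y_\beta\in\bigcap_{m\ge g(n)}U^n_m$. Pick numbers $k_n\in K$ with $k_n\ge\max\{n,g(n)\}$, and put $f(n):=m(k_n)$. As $f\ge g$, the function $f$ diagonalizes the array on the set $\sset{y_\beta}{\beta<\alpha}$. Each remaining point is almost contained in $x_\alpha$. For almost all $n$, it is disjoint from the interval $(k_n,h(k_n)]$, and thus it belongs to $U^{k_n}_{f(n)}\sub U^n_{f(n)}$.
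\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(1) Let $\kappa<\min\{\fb,\fg_f\}$, and let $X_\xi$, for $\xi<\kappa$, be $\sgg$ sets. Fix a decreasing array on their union. Let $J_\xi$ be the family of sets $a\sub\N$ for which there is a function $\psi\colon\N\to\N$, tending to infinity, such that each point of $X_\xi$ lies in $U^{\psi(m)}_m$ for almost all $m\in a$. The minimum of the witnesses for two sets is a witness for their union, and thus $J_\xi$ is an ideal.

The ideal $J_\xi$ is groupwise dense: Let $I_1,I_2,\dotsc$ be an interval partition. The sequences $\seq{\bigcap_{m\in I_j}U^n_m}{j\ge n}$ are point-cofinite on $X_\xi$. Thus, there are numbers $j(n)\ge n$ such that the sequence $\seq{\bigcap_{m\in I_{j(n)}}U^n_m}{n\in\N}$ is point-cofinite on $X_\xi$. Take an infinite set $b$ on which the map $n\mapsto j(n)$ is injective. Let $\psi$ have the value $n$ on the interval $I_{j(n)}$ for $n\in b$, and let $\psi(m):=m$ elsewhere. This function witnesses that $\bigcup_{n\in b}I_{j(n)}\in J_\xi$.

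Since $\kappa<\fg_f$, there is an infinite set $a\in\bigcap_\xi J_\xi$, with witnesses $\psi_\xi$. Since $\kappa<\fb$, there is an increasing function $f\colon\N\to a$ such that, for each $\xi$, we have $\psi_\xi(f(n))\ge n$ for almost all $n$. As the array is decreasing, the function $f$ diagonalizes it on each set $X_\xi$.

(2) Let $\seq{x^\xi_\alpha}{\alpha<\fb}$, for $\xi<\kappa$, be the given towers. Fix a bijection $e\colon\N\times\N\to\N$ and an enumeration $\N^\N=\sset{f_\alpha}{\alpha<\fb}$. Put $s_\alpha:=\sset{e(n,f_\alpha(n))}{n\in\N}$. By Lemma~\ref{lem:tower}, the sets
\[
X_\xi:=\sset{s_\alpha\cap x^\xi_\alpha}{\alpha<\fb}\cup\Fin
\]
satisfy $\sgg$. The clopen sets $U^n_m:=\sset{x}{e(n,m)\notin x}$ form an array on their union. For each ordinal number $\alpha<\fb$, there is $\xi<\kappa$ such that the set $s_\alpha\cap x^\xi_\alpha$ is infinite. This point of $X_\xi$ is outside $U^n_{f_\alpha(n)}$ for infinitely many $n$. Thus, no function diagonalizes the array on the union.
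\end{proof}

\begin{rem}
The complements of the members of an unbounded tower generate a groupwise dense ideal. The hypothesis on the towers in Theorem~\ref{thm:bounds}(2) says that the intersection of these ideals is $\Fin$. Thus, (2) is a partial converse to (1).
\end{rem}

\subsection{Arbitrary values of the additivity number}

The cardinal number $\add(\sgg)$ is uncountable and at most $\fb$. It is regular, because a union of singular length is a shorter union of shorter unions. There are no other restrictions.

\begin{thm}\label{thm:values}
Assume GCH, and let $\kappa\le\lambda$ be uncountable regular cardinal numbers. In some ccc forcing extension, we have $\add(\sgg)=\kappa$ and $\fb=\fc=\lambda$.
\end{thm}

We use a matrix iteration, a technique of Blass and Shelah~\cite{BS}, with two kinds of $\sigma$-centered iterands.

Let $A\sub\PN$ be \emph{centered}, that is, all finite intersections of its members are infinite. The poset $\bbM(A)$ consists of pairs $(s,F)$, where $s\in\Fin$ and $F$ is a finite subset of $A$. We have $(s',F')\le(s,F)$ if $s'$ end-extends $s$, $F'\supseteq F$, and $s'\setminus s$ is contained in each member of $F$. This poset is the same in all models containing $A$. It adds an infinite set that is almost contained in each member of $A$, and whose enumeration is unbounded over the ground model.

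The tree version $\bbD$ of Hechler forcing consists of the trees $T\sub\N^{<\omega}$ with a stem such that each node of $T$ extending the stem has almost all of its immediate successors in $T$. It is ordered by inclusion, and adds a dominating function. For a set $E\sub\N^{<\omega}$, the elements of $E$ have \emph{$E$-rank} $0$. The $E$-rank of any other sequence is the least ordinal number, if there is one, that exceeds the $E$-ranks of infinitely many of its immediate successors. We need two facts.
\begin{enumerate}
\item[(a)] Let $T\in\bbD$, possibly in a larger model, and let $t\in T$ extend the stem of $T$ and have an $E$-rank. Then $t$ has an extension in $T\cap E$. If its rank is positive, then $t$ has an extension in $T$ of rank $1$.
\item[(b)] If $E$ contains the stems of a dense set of conditions, then every sequence has an $E$-rank.
\end{enumerate}
Fact (a) follows by induction on the rank, since a node of rank greater than $1$ has infinitely many immediate successors of smaller positive rank. For (b), almost all immediate successors of a sequence without rank are without rank. Such a sequence would be the stem of a condition having no extension with stem in $E$.

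Let $M\sub N$ be transitive models. By (a) and (b), each dense subset of $\bbD^M$ that belongs to $M$ is predense in $\bbD^N$. Compatibility in $\bbD$ is absolute.

Partition $\lambda$ into cofinal sets $H$, $B$, and $L_\xi$ for $\xi<\kappa$. We define simultaneously finite support iterations $\seq{\bbP_{\xi,\alpha}}{\alpha\le\lambda}$, for $\xi\le\kappa$, called \emph{rows}. Let $V_{\xi,\alpha}$ be the corresponding extensions.
\begin{itemize}
\item At a stage $\alpha\in H$, each row forces with its own version of $\bbD$.
\item At a stage $\alpha\notin H$, we choose an ordinal number $\rho<\kappa$ and a name for a centered family $A\in V_{\rho,\alpha}$. The rows $\xi\ge\rho$ force with $\bbM(A)$, adding a set $x_\alpha$, and the other rows force trivially.
\end{itemize}
For $\alpha\in L_\xi$, we choose $\rho:=\xi+1$ and $A:=\sset{x_\beta}{\beta\in L_\xi\cap\alpha}$; inductively, these sets form a tower. For $\alpha\in B$, the family $A$ has cardinality less than $\kappa$, and is provided by bookkeeping.

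We recall two standard facts~\cite{BS,BF}. Suppose that $\bbP$ is a complete suborder of $\bbP'$, and that $\bbP'$ forces $\dot\bbQ$ to be a suborder of $\dot\bbQ'$ whose maximal antichains from $V^{\bbP}$ are maximal antichains in $\dot\bbQ'$. Then $\bbP*\dot\bbQ$ is a complete suborder of $\bbP'*\dot\bbQ'$. Moreover, this relation between two finite support iterations persists at limit stages. It follows that $\bbP_{\xi,\alpha}$ is a complete suborder of $\bbP_{\eta,\alpha}$ for $\xi\le\eta\le\kappa$.

The conditions of all iterands are coded by reals, and we use nice names for them. By the countable chain condition and induction on $\alpha$, we have $\bbP_{\kappa,\alpha}=\bigcup_{\xi<\kappa}\bbP_{\xi,\alpha}$. Thus, each family of fewer than $\kappa$ reals in $V_{\kappa,\lambda}$ belongs to a model $V_{\xi,\alpha}$ with $\xi<\kappa$ and $\alpha<\lambda$. Since $\lambda^{<\kappa}=\lambda$, we may arrange the bookkeeping so that every centered family of cardinality less than $\kappa$ in $V_{\kappa,\lambda}$ is used at some stage.

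The next lemma combines the preservation argument of Blass and Shelah~\cite{BS} with the rank analysis of Baumgartner and Dordal~\cite{BD}. Mej\'ia~\cite{Mej} gives a general treatment of such results.

\begin{lem}\label{lem:meet}
Let $\xi<\kappa$ and $\alpha\le\lambda$. If a set $x\sub\N$ from $V_{\kappa,\alpha}$ meets all infinite subsets of $\N$ from $V_{\xi,\alpha}$, then it meets all infinite subsets of $\N$ from $V_{\xi,\lambda}$.
\end{lem}

\begin{proof}
We show, by induction on $\beta\ge\alpha$, that the assertion is forced with $\beta$ in place of $\lambda$.

Assume that $\beta>\alpha$ is a limit ordinal number. Let $\dot z$ be a $\bbP_{\xi,\beta}$-name for an infinite set, and let $p\in\bbP_{\kappa,\beta}$ force the hypothesis on $\dot x$. Pick $\gamma$ with $\alpha\le\gamma<\beta$ and $p\in\bbP_{\kappa,\gamma}$, and a generic filter $G\sub\bbP_{\kappa,\gamma}$ containing $p$. Consider the numbers $k$ such that some condition $q\in\bbP_{\xi,\beta}$ with $q\restriction\gamma\in G$ forces $k\in\dot z$. They form an infinite set in $V_{\xi,\gamma}$, so one of them is in $x$. For this $k$ and its $q$, take a condition $p'\in G$, below $p$ and $q\restriction\gamma$, that forces $k\in\dot x$. The condition $p'\cup q\restriction[\gamma,\beta)$ extends $p$ and forces $k\in\dot x\cap\dot z$.

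For the step from $\beta$ to $\beta+1$, let $M:=V_{\xi,\beta}$ and $N:=V_{\kappa,\beta}$. We may assume that the row $\xi$ forces nontrivially. Let $\dot z\in M$ be a name for an infinite set, with respect to its iterand.

Assume that both rows force with $\bbM(A)$. For each condition $q$, the numbers that are forced into $\dot z$ by some extension of $q$ form an infinite set in $M$. This set meets $x$, and the assertion follows by density.

Assume that $\beta\in H$, and fix a tree $T\in\bbD^N$ with stem $s$. In the model $M$, let $E_k$ be the set of stems of conditions forcing $k\in\dot z$, and put
\[
Z_t:=\sset{k}{t\text{ has an }E_k\text{-rank}}.
\]
It suffices to find a node $t\in T$ extending $s$ and a number $k\in x\cap Z_t$. Indeed, by (a), the tree $T$ is then compatible with a condition of $\bbD^M$ that forces $k\in\dot z$.

If the set $Z_s$ is infinite, take $t:=s$. Otherwise, the set $E:=\sset{t}{Z_t\not\sub Z_s}$ contains the stems of a dense subset of $\bbD^M$, and $s\notin E$. By (b) and (a), there is a node $u\in T$ that extends $s$ and has $E$-rank $1$. In $M$, choose numbers $k_i\in Z_{u^\frown i}\setminus Z_s$ for infinitely many $i$. No value is chosen infinitely often, since such a value would belong to $Z_u\sub Z_s$. Discard the finitely many indices $i$ with $u^\frown i\notin T$. The remaining numbers $k_i$ form an infinite set in $M$, and thus some $k_i$ is in $x$. Take $t:=u^\frown i$.
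\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Work in the model $V_{\kappa,\lambda}$. The forcing has cardinality $\lambda$ and adds dominating functions cofinally often, and thus $\fb=\fc=\lambda$. By the bookkeeping, we have $\kappa\le\fp\le\fh\le\add(\sgg)$.

Fix an ordinal number $\xi<\kappa$. The sequence $\seq{x_\alpha}{\alpha\in L_\xi}$ is a tower of length $\lambda$. It is unbounded, since each set $x_\alpha$ is unbounded over the model $V_{\kappa,\alpha}$.

Each member of this tower meets all infinite sets from $V_{\xi,\lambda}$: Proceed by induction on $\alpha\in L_\xi$. Let $z\in V_{\xi,\alpha}$ be infinite. The earlier members meet all cofinite subsets of $z$ and are almost decreasing, so each finite intersection of them has infinite intersection with $z$. By genericity, the set $x_\alpha$ meets $z$. Since $V_{\xi,\alpha+1}=V_{\xi,\alpha}$, Lemma~\ref{lem:meet} completes the inductive step.

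Every infinite subset of $\N$ belongs, with all its cofinite subsets, to some model $V_{\xi,\lambda}$ with $\xi<\kappa$. It then has infinite intersection with all members of the $\xi$-th tower. By Theorem~\ref{thm:bounds}(2), we have $\add(\sgg)\le\kappa$.
\end{proof}

\section{Applications to function spaces}

For a space $X$, the continuous real functions on $X$ form a subspace $\Cp(X)$ of the product space $\R^X$. A space has Arhangel'ski\u{\i}'s property $\alpha_2$ if, whenever countably many sequences converge to the same point, one can select a term from each so that the selected terms converge to that point. This property is preserved by countable products~\cite{Nog}. By results of Scheepers~\cite{Sch} and Fremlin~\cite{Fre}, the \emph{wQN sets} of Bukovsk\'y, Rec{\l}aw and Repick\'y are exactly the sets of reals $X$ such that $\Cp(X)$ is an $\alpha_2$ space. We use this as their definition.

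\begin{prop}
\mbox{}
\begin{enumerate}
\item After adding $\aleph_1$ random reals, there is a set of reals $Y$ such that $\Cp(Y)$ is an $\alpha_2$ space, but $\Cp(Y)^{\aleph_1}$ is not.
\item In the model of Theorem~\ref{thm:values}, we have $\add(\mathrm{wQN})=\kappa$ and $\fb=\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $\sgg$ set is wQN~\cite{Sch}: Given sequences $\seq{\varphi^n_m}{m\in\N}$ of continuous functions converging pointwise to $0$, diagonalize the array $U^n_m:=\sset{x}{|\varphi^n_m(x)|<1/n}$. On the other hand, if a clopen array on $X$ cannot be diagonalized, then the characteristic functions of the complements of its terms show that $X$ is not wQN.

(1) Take the sets $Y$ and $S$ from Theorem~\ref{thm:product}. Since $Y\oplus S=\PN$, the map that sends a function $\varphi$ to the family $\seq{y\mapsto\varphi(y\oplus s)}{s\in S}$ embeds the space $\Cp(\PN)$ into $\Cp(Y)^S$. By~\eqref{eq:cantor}, the space $\Cp(\PN)$ is not an $\alpha_2$ space.

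(2) The array in the proof of Theorem~\ref{thm:bounds}(2) is clopen, and thus $\add(\mathrm{wQN})\le\kappa$. Conversely, $\kappa\le\fh\le\add(\mathrm{wQN})$~\cite{BRR}.
\end{proof}

\section{Comments and open problems}

In our models, the number $\add(\sgg)$ is equal to $\fh$. In the Laver model, it is equal to $\fb$.

\begin{prob}
Is it consistent that $\fh<\add(\sgg)<\fb$?
\end{prob}

The argument of Theorem~\ref{thm:random} yields only the value $\aleph_1$.

\begin{prob}
Is it consistent that $\aleph_1<\add(\sgo)<\fb$?
\end{prob}

\subsection{Unions of Rothberger sets}

A space is \emph{Rothberger} (respectively, \emph{Menger}) if, from each term of a sequence of open covers, one can select one set (respectively, finitely many sets) so that the selected sets form a cover. By splitting the indices into infinitely many infinite sets, one can then cover each point infinitely often. By an argument of Carlson, the additivity $\add(\mathcal N)$ of the null ideal is a lower bound for $\add(\mathrm{Rothberger})$~\cite{TsAdd}. This bound need not be attained.

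\begin{prop}
It is consistent that $\add(\mathcal N)=\fb=\aleph_1$ and $\add(\mathrm{Rothberger})=\aleph_2$.
\end{prop}

The proof joins Carlson's argument with Zdomskyy's inequality $\fg\le\add(\mathrm{Menger})$~\cite{Zdo} and two ideas of Pawlikowski: bounded slaloms~\cite{Paw85} and selection from finite families~\cite{Paw94}.

\begin{proof}
For a function $g\in\N^\N$, let $\bbQ_g$ consist of the pairs $(S,l)$, where $l\in\N$, $S(n)\sub[1,g(n)]$, and $|S(n)|\le\min\{n,l\}$ for all $n$. Put $(S',l')\le(S,l)$ if $l'\ge l$ and $S'(n)\supseteq S(n)$ for all $n$, with equality for $n\le l$. The generic sequence $S$ satisfies $|S(n)|\le n$, and it \emph{captures} each ground model function $f\le g$, that is, $f(n)\in S(n)$ for almost all $n$.

If $(S',l')\le(S,l)$, then $(S',l')$ is compatible with each condition $(S'',l)$ such that $S''$ agrees with $S$ on $[1,l+l']$: take the coordinatewise union of $S'$ and $S''$, with the number $l+l'$. In particular, the poset $\bbQ_g$ is $\sigma$-linked. Let $\dot h$ be a name for a function. The conditions with a given $l$ form a compact set. Thus, for each $n$, there is a number $h_l(n)$ such that each of them has an extension forcing $\dot h(n)\le h_l(n)$. Let $h$ eventually dominate all functions $h_l$. For each infinite ground model set $a$, it is forced that $\dot h(n)\le h(n)$ for infinitely many $n\in a$. Thus, the poset $\bbQ_g$ is almost bounding.

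Over a model of GCH, take a countable support iteration of length $\omega_2$ that uses Miller forcing at limit stages, and each poset $\bbQ_g$ at cofinally many successor stages. Then $\fc=\aleph_2$. By a theorem of Shelah, a countable support iteration of proper almost bounding posets keeps the ground model functions unbounded~\cite{Abr}. Miller forcing is such a poset, and thus $\add(\mathcal N)=\fb=\aleph_1$. Any $\aleph_1$ groupwise dense families reflect at a common stage of cofinality $\omega_1$, and a Miller real is almost contained in a member of each groupwise dense family of its ground model~\cite[Subsection~11.9]{blass}. Thus, $\fg=\aleph_2$. Finally, any $\aleph_1$ functions below a common function $g$ are captured by a single sequence $S$ with $|S(n)|\le n$.

In this model, let $X$ be a union of Rothberger subsets $X_\xi$ of the real line, for $\xi<\omega_1$. Given a sequence of open covers of $X$, divide it into groups of $1,2,3,\dotsc$ covers, and let $\sset{W^n_m}{m\in\N}$ be a common open refinement of the $n$-th group. Since $\aleph_1<\fg$, the set $X$ is Menger. Thus, there is a function $g$ such that each point of $X$ lies in $\bigcup_{m\le g(n)}W^n_m$ for infinitely many $n$.

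Fix $\xi<\omega_1$. For each $j$, the intersections of $j$ sets $W^n_m$, with $m\le g(n)$ and distinct indices $n$, cover $X_\xi$. Select one such intersection for each $j$, covering each point of $X_\xi$ infinitely often. From the $j$-th intersection, pick a factor whose index $n$ has not been picked before. This gives a function $f_\xi\le g$ such that each point of $X_\xi$ lies in infinitely many sets $W^n_{f_\xi(n)}$.

Let $S$ capture all functions $f_\xi$. The sets $W^n_m$ with $m\in S(n)$ cover $X$. Since $|S(n)|\le n$, we can enlarge them to members of distinct covers of the given sequence. Thus, the set $X$ is Rothberger.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BD} J. Baumgartner, P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

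\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} A. Blass, S. Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{BF} J. Brendle, V. Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic \textbf{76} (2011), 198--208.

\bibitem{BRR} L. Bukovsk\'y, I. Rec{\l}aw, M. Repick\'y, \emph{Spaces not distinguishing pointwise and quasinormal convergence of real functions}, Topology Appl. \textbf{41} (1991), 25--40.

\bibitem{Fre} D. Fremlin, \emph{SSP and WQN}, unpublished note.

\bibitem{coc2} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Mej} D. Mej\'ia, \emph{Matrix iterations and Cicho\'n's diagram}, Arch. Math. Logic \textbf{52} (2013), 261--278.

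\bibitem{MT} A. Miller, B. Tsaban, \emph{Point-cofinite covers in the Laver model}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321.

\bibitem{Nog} T. Nogura, \emph{The product of $\langle\alpha_i\rangle$-spaces}, Topology Appl. \textbf{21} (1985), 251--259.

\bibitem{Paw85} J. Pawlikowski, \emph{Powers of transitive bases of measure and category}, Proc. Amer. Math. Soc. \textbf{93} (1985), 719--729.

\bibitem{Paw94} J. Pawlikowski, \emph{Undetermined sets of point-open games}, Fund. Math. \textbf{144} (1994), 279--285.

\bibitem{Ptak} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. \textbf{7} (1963), 437--450.

\bibitem{Sch} M. Scheepers, \emph{Sequential convergence in $\Cp(X)$ and a covering property}, East-West J. Math. \textbf{1} (1999), 207--214.

\bibitem{SchTal} M. Scheepers, F. Tall, \emph{Lindel\"of indestructibility, topological games and selection principles}, Fund. Math. \textbf{210} (2010), 1--46.

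\bibitem{STZ} P. Szewczak, B. Tsaban, L. Zdomskyy, \emph{Finite powers and products of Menger sets}, arXiv:1903.03170.

\bibitem{SW} P. Szewczak, M. W{\l}udecka, \emph{Unbounded towers and products}, Ann. Pure Appl. Logic \textbf{172} (2021), 102900.

\bibitem{TsAdd} B. Tsaban, \emph{Additivity numbers of covering properties}, in: Selection Principles and Covering Properties in Topology, Quaderni di Matematica \textbf{18} (2006), 245--282.

\bibitem{Zdo} L. Zdomskyy, \emph{A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\end{thebibliography}

\end{document}
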